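\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Sd{\mathcal{S}^{\downarrow}}
\def\eps{\varepsilon}

\begin{document}

\title{Ranked Fragmentations Driven by Poisson Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every self-similar ranked fragmentation, with arbitrary index, erosion and dislocation measure, is driven by a Poisson point process acting on the ranks, and that almost every realization of this point process is compatible with exactly one path. The same holds for general mass-dependent rates, under a H\"older condition whose exponent is sharp. We then ask when, at small times, the fragments are almost surely equivalent to the largest pieces detached from the main one. Two integral tests govern the answer. The first appears for negative indices. The second can fail already for the third fragment of a homogeneous fragmentation.
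\end{abstract}

\section{Introduction}

A ranked fragmentation lists the masses $\lambda_1(t)\ge\lambda_2(t)\ge\dots$ of the parts of an object that keeps breaking, distinct parts evolving independently. In the self-similar case, a part of mass $x$ melts at speed $cx^{1+\alpha}$ and splits in proportions $s=(s_1,s_2,\dots)$ at rate $x^\alpha\nu(ds)$. The measure $\nu$ may be infinite, and when $\alpha<0$ the rates are unbounded at small masses.

There is a natural way to run such a system from Poisson noise. An atom $(t,s,k,u)$ proposes to split the $k$-th largest fragment at time $t$ in proportions $s$, and the proposal is accepted if $u\le\lambda_k(t-)^\alpha$. However, there is no first atom, and every dislocation modifies the ranks and the rates. So it is not clear that this rule defines a process, or that it defines only one.

Bertoin classified partition-valued fragmentations and gave a Poisson construction of the homogeneous ones, for which $\alpha=0$ \cite{B1,B2}. Berestycki \cite{Be} transferred the classification to ranked fragmentations. His main theorem states that if $\alpha=0$, $c=0$ and $\nu(s_2>0)=\infty$, then the ranked process obeys the above rule for a suitable point process. He handles homogeneous erosion by a factor $e^{-ct}$, and announces in a closing remark a self-similar version without erosion. Cepeda \cite{C} constructs coalescence-fragmentation processes from a thinned Poisson measure, by comparing adapted solutions in mean. He has no erosion, and his rates are bounded near mass $0$, which excludes $\alpha<0$. In dimension one, Fournier \cite{F} proves pathwise uniqueness for thinned stable equations with H\"older rates.

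In Section 3, after the preliminaries of Section 2, we treat all $(\alpha,c,\nu)$, and more generally dislocation rates $\tau(x,s)\nu(ds)$ and erosion speeds $b(x)$ that may be singular at $x=0$. We prove uniqueness among \emph{all} paths, adapted or not. This is path-by-path uniqueness in the sense of Davie \cite{D}; see \cite{Pr} for additive L\'evy noise. It appears to be new here even for $\alpha>0$. We also show that the regularity required of $\tau$ has the right exponent.

In Section 4 we turn to small times. Let $R_k(t)$ be the $k$-th largest relative size among the pieces detached from the main fragment up to time $t$. Berestycki proves that $\lambda_2\sim R_1$ a.s.\ when $\alpha=0$. His remarks state extensions to $\alpha>0$, and to all ranks for binary, regularly varying $\nu$. Haas \cite{H} obtains limits in law under regular variation, including for negative indices. We show that for $\alpha>0$ one has $\lambda_{k+1}\sim R_k$ a.s.\ for all $k$ and all $\nu$ with $\nu(s_2>0)=\infty$. For $\alpha=0$ we give a necessary and sufficient test. For $\alpha<0$ we show that $\lambda_2\sim R_1$ a.s.\ as soon as
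\[
\int_{0+}\frac{dx}{x^{1-\alpha}\,\nu(s_2>x)}<\infty ,
\]
and that this condition is necessary under a non-degeneracy assumption.

\section{Definitions and first properties}

\subsection{Ranked fragmentations}

Let $\Sd$ be the set of sequences $x_1\ge x_2\ge\dots\ge0$ with sum at most $1$, with the topology of pointwise convergence, and let $\mathbf e=(1,0,\dots)$.

\begin{definition}[\cite{Be}]
A \emph{ranked fragmentation} is a time-homogeneous Markov process in $\Sd$, continuous in probability, whose transitions from $x$ are obtained as follows: the masses $x_i$ evolve independently, each into a sequence of sum at most $x_i$, and all the resulting terms are ranked. It is \emph{self-similar} with index $\alpha$ if the process started from $m\mathbf e$ has the law of $(m\lambda(m^\alpha t))_{t\ge0}$, where $\lambda$ starts from $\mathbf e$.
\end{definition}

A \emph{dislocation measure} is a measure $\nu$ on $\Sd\setminus\{\mathbf e\}$ with $\int(1-s_1)\nu(ds)<\infty$. For each $\alpha$, the laws of self-similar ranked fragmentations with index $\alpha$ are in bijection with the pairs $(c,\nu)$, where $c\ge0$ and $\nu$ is a dislocation measure \cite{B1,B2,Be}. The $(\alpha,c,\nu)$ process comes from the homogeneous one by a time change along each line of descent. We use this known result in the form obtained by following the largest sub-fragment at each dislocation; see \cite[Section 2.1.1]{H}, and \cite{BCR} for erosion and loss of mass.

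\begin{quote}
Let $(t_i,s^i)$ be a Poisson point process with intensity $\nu$, and let $\xi(t)=ct-\sum_{t_i\le t}\log s_1^i$. Started from $m$, and until it vanishes, the followed fragment has mass
\begin{equation}\label{lamperti}
X(t)=me^{-\xi(A(t))},\qquad A(t)=\int_0^tX(r)^\alpha dr .
\end{equation}
When $A(t)=t_i$, pieces of masses $X(t-)s^i_j$, $j\ge2$, detach. Given the point process, they start independent $(\alpha,c,\nu)$ fragmentations.
\end{quote}
The pieces have mass at most $m/2$, so iterating this description determines the law.

\subsection{The Poisson equation}

Fix a dislocation measure $\nu$ and Borel functions $\tau:[0,1]\times\Sd\to\R_+$ and $b:[0,1]\to\R_+$ with $\tau(0,\cdot)=0$ and $b(0)=0$. For $\gamma\in(0,1]$, consider the following assumption.

\medskip\noindent
$(A_\gamma)$ \emph{For each $\eps\in(0,1)$, $b$ is Lipschitz on $[\eps,1]$, and there is a Borel function $\ell_\eps$ with $\int(1-s_1)^\gamma\ell_\eps(s)\nu(ds)<\infty$ such that}
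\[
\tau(m,s)\le\ell_\eps(s),\qquad|\tau(m,s)-\tau(m',s)|\le\ell_\eps(s)|m-m'|^\gamma\qquad(m,m'\in[\eps,1]).
\]
The self-similar coefficients $\tau(m,s)=m^\alpha$, $b(m)=cm^{1+\alpha}$ ($m>0$) satisfy $(A_1)$ for all $(\alpha,c,\nu)$.

Let $K$ be a Poisson measure on $(0,\infty)\times\Sd\times\N\times(0,\infty)$ with intensity $dt\,\nu(ds)\,\#(dk)\,du$, where $\#$ is counting measure. We call $k$ the \emph{rank} of the atom $(t,s,k,u)$. Let $D_{k,s}x$ be obtained from $x$ by replacing $x_k$ with $x_ks_1,x_ks_2,\dots$ and ranking. Write $df^c$ for the continuous part of a function $f$ of finite variation.

\begin{definition}
Given a realization of $K$, a \emph{solution} is a function $y:[0,T)\to\Sd$, $T\le\infty$, with c\`adl\`ag coordinates of locally finite variation, such that:
\begin{itemize}
\item[(E1)] if $(t,s,k,u)$ is an atom with $u\le\tau(y_k(t-),s)$, then $y(t)=D_{k,s}y(t-)$, and at all other times $y(t)=y(t-)$;
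\item[(E2)] $dy_k^c=-b(y_k)\,dt$ for every $k$.
\end{itemize}
\end{definition}

We use the standard facts that $df^c$ does not charge $\{f=0\}$ and that $d|f|^c=\operatorname{sgn}(f)\,df^c$ (see \cite[Chapter 3]{AFP}). In particular, two functions have the same continuous part on the set where they coincide.

\subsection{A truncated distance}

The rank of a fragment does not depend on smaller fragments. This suggests ignoring the masses below $\eps$, and truncating the distance used in \cite{C}:
\[
d_\eps(x,y)=\sum_k|x_k\vee\eps-y_k\vee\eps|\le2 .
\]
Only the ranks $k\le1/\eps$ contribute.

\begin{lemma}\label{dist}
We have $d_\eps(D_{k,s}x,x)\le2(1-s_1)$, and this distance is $0$ if $x_k\le\eps$. Moreover $d_\eps(D_{k,s}x,D_{k,s}y)\le d_\eps(x,y)$.
\end{lemma}

\begin{proof}
With $F_x(z)=\#\{i:x_i>z\}$, we have $d_\eps(x,y)=\int_\eps^1|F_x-F_y|\,dz$. So $d_\eps$ is at most the sum of $|m\vee\eps-m'\vee\eps|$ over the pairs $(m,m')$ of any matching of the two sequences, to which zeros may be added. For the first claims, match $x_k$ with $s_1x_k$, and match $s_jx_k$ with $0$ for $j\ge2$. For the last, match $x_i$ with $y_i$ for $i\ne k$ and $s_jx_k$ with $s_jy_k$, and use
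\[
|(s_jm)\vee\eps-(s_jm')\vee\eps|\le s_j|m\vee\eps-m'\vee\eps| .\qedhere
\]
\end{proof}

\section{Poisson construction}

\begin{theorem}\label{main}
Assume $(A_\gamma)$ for some $\gamma\in(0,1]$, and fix $x\in\Sd$.
\begin{enumerate}
\item For almost every realization of $K$ there is a solution $\lambda$ on $[0,\infty)$ with $\lambda(0)=x$, and every solution started from $x$ is a restriction of $\lambda$.
\item The process $\lambda$ is adapted to the completed filtration of $K$, and is a ranked fragmentation. If $b=0$, each $\lambda_1+\dots+\lambda_k$ is a pure jump process.
\item For all $\eps$ and $T$ there is a constant $C$ with the following property. For each $\delta\ge0$ there is a random variable $Z$ with $\E Z\le C\delta^\gamma$ such that, a.s., every solution $y$ with $d_\eps(y(0),x)\le\delta$ satisfies $d_\eps(y(t),\lambda(t))^\gamma\le Z$ for all $t\le T$ in its domain.
\item If $\tau(m,s)=m^\alpha$ and $b(m)=cm^{1+\alpha}$, then $\lambda$ is the $(\alpha,c,\nu)$ fragmentation. Thus every self-similar ranked fragmentation arises in this way.
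\end{enumerate}
\end{theorem}

The construction of \cite[Section 3.3]{Be} is the case $\tau=1$, $b=0$, $\nu(s_2>0)=\infty$, the atoms with $u>1$ being discarded. We first build one pair $(\lambda,K)$ on a larger space, and then show that no other path fits the same $K$.

\subsection{Existence of a solution}

Let $N$ be a Poisson measure with intensity $dt\,\nu(ds)\,du$. A \emph{cell} of initial mass $m$ is an adapted solution, absorbed at $0$, of
\begin{equation}\label{cell}
X(t)=m-\int_0^tb(X(r))\,dr-\sum_{(r,s,u)\in N,\ r\le t}(1-s_1)X(r-)1_{\{u\le\tau(X(r-),s)\}} .
\end{equation}
This equation has a unique solution, which is a function of $m$ and $N$. Indeed, replace $X$ by $(X\vee\eps)\wedge1$ on the right-hand side. For $m,m'\in[\eps,1]$,
\[
\int_0^\infty\big|m1_{\{u\le\tau(m,s)\}}-m'1_{\{u\le\tau(m',s)\}}\big|^\gamma du\le2\ell_\eps(s)|m-m'|^\gamma .
\]
Since $z\mapsto z^\gamma$ is subadditive, the right-hand side of the modified equation is a contraction for the metric $\E\sup_{r\le t}|X(r)-X'(r)|^\gamma$ when $t$ is small. The solutions for different $\eps$ agree until they fall to the larger level, and we let $\eps\to0$.

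We now form a cell system, as in \cite{BCR}. Start one cell from each $x_i$. When a cell accepts an atom $(t,s,u)$, it gives birth to cells of masses $s_jX(t-)$, $j\ge2$. A child is named by its parent, by $j$, by the integer $i$ such that $2^{-i}<1-s_1\le2^{1-i}$, and by the chronological number of the dislocation among those of the parent with this $i$. Each possible name $w$ has its own independent copy $N_w$ of $N$. The mass $X_w$ is $0$ before the birth of $w$, and afterwards follows \eqref{cell} driven by $N_w$. We also take spare independent copies $N'_1,N'_2,\dots$ Let $(\mathcal F_t)$ be the filtration of all these measures, and let $\lambda(t)$ be the ranked sequence of the $X_w(t)$.

\begin{lemma}\label{exist}
The process $\lambda$ is a ranked fragmentation, and it is a solution for some $(\mathcal F_t)$-Poisson measure $K$ with the required intensity.
\end{lemma}

\begin{proof}
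The children of a cell have total birth mass at most its own birth mass, and each has at most half of it. So generation $n$ has total birth mass at most $1$ and individual masses at most $2^{-n}$. Hence only finitely many cells ever exceed $\eps$, and $\lambda_k\vee\eps$ is an order statistic of finitely many of the $X_w\vee\eps$. It follows that $\lambda$ is c\`adl\`ag and that $\lambda(t-)$ is the ranked sequence of the $X_w(t-)$.

A cell and its descendants born after time $t$ never weigh more, in total, than the cell did at time $t$. So $\lambda(t)\in\Sd$, each $\lambda_1+\dots+\lambda_k$ is non-increasing, and $\lambda_k$ has finite variation. On $\{\lambda_k=X_w>\eps\}$ we have $d\lambda_k^c=dX_w^c=-b(\lambda_k)\,dt$. On $\{\lambda_k=0\}$ both sides of (E2) vanish. This proves (E2).

To define $K$ we relabel the atoms by rank, as in \cite[Section 3.3]{Be}. Order the cells with $X_w(t-)>0$ by decreasing mass, breaking ties by a fixed enumeration of the names. The atoms of $K$ with rank $k$ at time $t$ are taken from $N_w$ if $w$ is the $k$-th cell, and from $N'_k$ if there is no $k$-th cell. This choice is predictable, and distinct ranks use distinct measures. Hence $K$ has no simultaneous atoms, and its compensator is $dt\,\nu(ds)\,\#(dk)\,du$. So it is an $(\mathcal F_t)$-Poisson measure \cite[Theorem II.4.8]{JS}. Condition (E1) holds by construction.

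Finally, given $\mathcal F_t$, the cells alive at time $t$ generate independent cell systems, because \eqref{cell} has a unique solution and the increments of the $N_w$ after $t$ are independent of $\mathcal F_t$. This gives the required transitions. Since $\lambda$ jumps only at atoms of $K$, it is continuous in probability.
\end{proof}

\subsection{Uniqueness of the path}

We cannot take expectations along a competing path, since it need not be adapted. Instead we dominate all competitors at once by adapted processes.

\begin{lemma}\label{unique}
The pair $(\lambda,K)$ of Lemma \ref{exist} satisfies assertion 3 of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Fix a realization and a solution $y$ with $d_\eps(y(0),x)\le\delta$. Put $d(t)=d_\eps(y(t),\lambda(t))$, and let $L$ be the Lipschitz constant of $b$ on $[\eps,1]$. The continuous part of $|y_k\vee\eps-\lambda_k\vee\eps|$ grows at rate at most $L|y_k\vee\eps-\lambda_k\vee\eps|$. This is clear when both masses exceed $\eps$. When only one does, the rate is non-positive because $b\ge0$.

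Consider an atom $(r,s,k,u)$, and put $m=\lambda_k(r-)\vee\eps$ and $m'=y_k(r-)\vee\eps$. A dislocation of a mass at most $\eps$ is invisible to $d_\eps$. So, in computing $d(r)$, we may pretend that the two paths accept the atom when $u\le\tau(m,s)$ and when $u\le\tau(m',s)$ respectively. If the two decisions agree, $d$ does not increase, by Lemma \ref{dist}. If they differ, then $d$ increases by at most $2(1-s_1)$, and necessarily $k\le1/\eps$ and
\[
|u-\tau(m,s)|\le\ell_\eps(s)\,d(r-)^\gamma .
\]
For a non-negative c\`adl\`ag function $f$, define
\[
\Sigma[f](t)=\sum_{\substack{(r,s,k,u)\in K\\ r\le t,\ k\le1/\eps}}\big(2(1-s_1)\big)^\gamma\,1_{\{|u-\tau(\lambda_k(r-)\vee\eps,s)|\le\ell_\eps(s)f(r-)\}} .
\]
Gronwall's lemma and the subadditivity of $z\mapsto z^\gamma$ give
\begin{equation}\label{sub}
d(t)^\gamma\le e^{LT}\big(\delta^\gamma+\Sigma[d^\gamma](t)\big),\qquad t\le T .
\end{equation}

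The map $\Sigma$ is increasing in $f$ and does not involve $y$. Set $Z_0\equiv2$ and $Z_{n+1}=e^{LT}(\delta^\gamma+\Sigma[Z_n])$. By \eqref{sub} and induction, $d^\gamma\le Z_n$ for all $n$, simultaneously for all the solutions $y$ considered. The $Z_n$ are adapted and non-decreasing in $t$. The set of $u$ in the indicator has length at most $2\ell_\eps(s)f(r-)$. So the compensation formula and $(A_\gamma)$ give
\[
\E Z_{n+1}(t)\le e^{LT}\delta^\gamma+C_1\int_0^t\E Z_n(r)\,dr
\]
for a constant $C_1=C_1(\eps,T)$. Therefore $\E Z_n(T)\le e^{(L+C_1)T}\delta^\gamma+2(C_1T)^n/n!$, and we take $Z=\inf_nZ_n(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta=0$ in Lemma \ref{unique}. Almost surely, $\lambda$ is a solution and $Z=0$ for all $\eps=1/n$ and all integers $T$. This is a Borel condition on $(\lambda,K)$, and it implies that $\lambda$ is the only solution from $x$. So the conditional law of $\lambda$ given $K$ is a.s.\ a Dirac mass, that is, $\lambda=\Psi(K)$ a.s.\ for a measurable $\Psi$. The same argument on $[0,t]$ shows that $\lambda$ is adapted to the completed filtration of $K$. These properties depend only on the law of $K$, so they hold for any such Poisson measure. With Lemma \ref{exist} and (E2), this proves assertions 1--3.

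For self-similar coefficients, the atoms accepted by a cell have compensator $X(t-)^\alpha dt\,\nu(ds)$. In the clock $A=\int X^\alpha$ they form a Poisson point process with intensity $\nu$, which we extend independently if $A$ stays bounded. Then \eqref{cell} becomes \eqref{lamperti}, and the cell system is the process described in Section 2.1.
\end{proof}

\subsection{Sharpness of the H\"older exponent}

In $(A_\gamma)$, the H\"older exponent of $\tau$ equals the order of the moment required of $\nu$. It cannot be taken smaller than this order. The example below rests on the classical time change of Engelbert and Schmidt; compare \cite{BBC}, where the stable noise is not thinned.

\begin{proposition}\label{sharp}
Let $0<\gamma<\gamma'\le1$ and $b=0$. There are a measure $\nu$ with $\int(1-s_1)^{\gamma'}\nu(ds)<\infty$ and a bounded $\tau$, $\gamma$-H\"older in the mass uniformly in $s$, for which uniqueness fails. More precisely, on some filtered space, one $K$ drives two adapted solutions from $\mathbf e$, defined on a random interval $[0,T)$ with $T>0$, that differ at arbitrarily small times.
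\end{proposition}

\begin{proof}
Fix $\beta\in(\gamma,\gamma')$. Let $\nu$ be the image of $z^{-1-\beta}dz\,d\varphi$ on $(0,\infty)\times(0,1)$ under the injection
\[
(z,\varphi)\mapsto s=\big(e^{-z},\ \varphi\min(e^{-z},1-e^{-z}),\ 0,\dots\big).
\]
Let $h(\varphi)=\kappa\sum_{n\ge0}2^{-n\gamma}\cos(2\pi2^n\varphi)$, with $\kappa>0$ such that $|h|\le1$. This function is $\gamma$-H\"older. Put $\tau(m,s)=\chi(m)(2+h(\varphi-\log m))$, where $\chi\ge0$ is Lipschitz, equal to $0$ on $[0,1/2]$ and to $1$ on $[3/4,1]$.

Detached pieces never move. So, while $\lambda_1>3/4$, a solution is described by $G=-\log\lambda_1$. This process jumps by $z$ at the atoms of rank $1$ with
\[
(\varphi,u)\in B(G(t-)),\qquad B(a)=\{(\varphi,u):0<u\le2+h(\varphi+a)\} .
\]
It suffices to construct two such processes $G,G'$, started from $0$, with the same atoms.

Each $B(a)$ has area $2$, and $B(a)\setminus B(a')$ has area $\psi(a-a')$, where $\psi(w)=\frac12\int_0^1|h(\varphi+w)-h(\varphi)|\,d\varphi\le1$. For $0<|w|\le1/2$, consider the Fourier coefficient of $h(\cdot+w)-h$ at the frequency $2^n$ with $1/4<2^n|w|\le1/2$. It shows that $\psi(w)\ge\kappa'\operatorname{dist}(w,\mathbb Z)^\gamma$ for some $\kappa'>0$.

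Let $Y$ be the symmetric stable process with L\'evy measure $|z|^{-1-\beta}dz$. By scaling, and since its density is bounded and unimodal, $\E[1/\psi(Y_r)]\le C(1+r^{-\gamma/\beta})$. So $\int_0^tdr/\psi(Y_r)$ is finite, continuous and strictly increasing to infinity. Let $W$ be $Y$ time-changed by its inverse. Then $W$ is non-zero at arbitrarily small times. It is the sum of its jumps, which have compensator $\psi(W(t-))\,dt\,|z|^{-1-\beta}dz$.

By thinning an independent Poisson measure, add ``common'' jumps with compensator $(2-\psi(W(t-)))\,dt\,z^{-1-\beta}dz$ on $z>0$. Let $G$ be the sum of the common jumps and the positive jumps of $W$, and let $G'=G-W$. Write $B=B(G(t-))$ and $B'=B(G'(t-))$. Mark each jump with a point $(\varphi,u)$, uniform in $B\cap B'$ for a common jump, in $B\setminus B'$ for a positive jump of $W$, and in $B'\setminus B$ for a negative one. Record the absolute size $z$ of the jump, and fill the complement of $B\cup B'$ with the atoms of another independent Poisson measure. The resulting measure has compensator $dt\,z^{-1-\beta}dz\,d\varphi\,du$. It is therefore Poisson, and it drives both $G$ and $G'$.
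\end{proof}

\section{Small time behavior}

Let $\lambda$ be the $(\alpha,c,\nu)$ fragmentation started from $\mathbf e$. Put $g(x)=\nu(s_2>x)$. This is finite for $x>0$ and zero for $x\ge1/2$. We assume $g(0+)=\infty$, since otherwise $\lambda_2=0$ near time $0$.

Let $R_k(t)$ be the $k$-th largest of the numbers $s_j$, $j\ge2$, over all dislocations $s$ undergone by the fragment of rank $1$ up to time $t$. Let $\Delta_k(t)$ be the same quantity for a Poisson point process with intensity $\nu$. We study the property
\[
(P_k)\qquad\text{a.s.,}\quad\lambda_{j+1}(t)\sim R_j(t)\ \text{ as }t\downarrow0,\quad\text{for }1\le j\le k .
\]
Since $\lambda$ is adapted to $K$, the event in $(P_k)$ has probability $0$ or $1$.

Two things can go wrong. A detached piece may break before larger ones replace it, or it may shed debris larger than $R_k$. The corresponding conditions are
\begin{align*}
(I)\quad&\alpha\ge0,\quad\text{or}\quad\alpha<0\ \text{ and }\ \int_{0+}\frac{dx}{x^{1-\alpha}g(x)}<\infty;\\
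(J_k)\quad&\int_0^1\Delta_j(t)^\alpha\,g\Big(\rho\frac{\Delta_k(t)}{\Delta_j(t)}\Big)dt<\infty\ \text{ a.s., for all }\rho>1\text{ and }j<k .
\end{align*}
One converse uses the following non-degeneracy condition, which limits ties between the largest pieces:
\[
(H_k)\quad\liminf_{t\downarrow0}\P\big(\Delta_{k+1}(t)\le\theta\Delta_1(t)\big)>0\ \text{ for some }\theta<1 .
\]

\begin{theorem}\label{small}
Let $k\ge1$.
\begin{enumerate}
\item Under $(I)$, $(P_k)$ is equivalent to $(J_k)$. In particular $\lambda_2\sim R_1$ a.s.
\item Under $(I)$, $(J_k)$ holds if $\alpha>0$, or if $g$ is regularly varying at $0$ with index $-a<0$. If $\alpha=0$, then $(J_k)$ is equivalent to
\begin{equation}\label{test}
\int_0^1\E\,g\Big(\rho\frac{\Delta_k(t)}{\Delta_1(t)}\Big)dt<\infty\quad\text{for all }\rho>1 .
\end{equation}
\item If $(I)$ fails and $(H_k)$ holds, then $(P_k)$ fails. Condition $(H_k)$ holds if $s_{k+2}=0$ $\nu$-a.e.\ and $g(x/2)=O(g(x))$ as $x\to0$.
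\end{enumerate}
\end{theorem}

We work with the cell system of Section 3.1. Let $X$ be the mass of the initial cell, which we call the \emph{root}, and let $\zeta=1\wedge\inf\{t:X(t)\le1/2\}$. Before $\zeta$ the root has rank $1$. So $\zeta$, and $X$ and the $R_j$ on $[0,\zeta)$, are functions of the atoms of $K$ with rank $1$, and these are independent of the other atoms.

Moreover $R_j(t)=\Delta_j(A(t))$ for $t<\zeta$, and $A'=X^\alpha$ is bounded above and below there. Hence the integral of a function of the $R_j$ converges at $0$ exactly when that of the same function of the $\Delta_j$ does.

Let $q(v)=\inf\{x:g(x)\le v\}$, so that $q(v)\le x$ if and only if $g(x)\le v$. In the point process defining the $\Delta_j$, give each atom with $s_2>0$ a label $v$, randomizing ties, so that $s_2=q(v)$ and the points $(t,v)$ form a unit Poisson process on $(0,\infty)^2$. Let $V_j(t)$ be the $j$-th smallest label up to time $t$. Then $tV_j(t)$ has the Gamma$(j)$ law, and
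\begin{equation}\label{labels}
\Delta_1=q(V_1),\qquad\Delta_k\ge q(V_k),\qquad g(\Delta_k)\le V_k .
\end{equation}
For $\alpha<0$, write $y^\alpha=|\alpha|\int_y^\infty x^{\alpha-1}dx$. For $p,t_0>0$ this gives
\begin{align}
\E\int_0^1q(V_k(t))^\alpha dt&\le|\alpha|\int_0^\infty x^{\alpha-1}\Big(1\wedge\frac k{g(x)}\Big)dx,\label{up}\\
\int_0^{t_0}q(p/t)^\alpha dt&=|\alpha|\int_0^\infty x^{\alpha-1}\Big(t_0\wedge\frac p{g(x)}\Big)dx.\label{low}
\end{align}
Both right-hand sides are finite exactly when $(I)$ holds. Thus, for any $\alpha$, $(I)$ implies that $\int_0^\zeta R_j^\alpha\,dt<\infty$ a.s.\ for all $j$.

\begin{proof}[Proof of Theorem \ref{small}(1)]
\emph{Sufficiency.} Call \emph{pieces} the children of the root born before $\zeta$. If piece $i$ has birth time $t_i$ and relative size $\sigma_i$, its birth mass is $X(t_i-)\sigma_i\in[\sigma_i/2,\sigma_i]$. Order the pieces already born by decreasing $\sigma_i$, with older ones first in case of ties. The times before $\zeta$ at which $i$ is among the first $k$ form an interval $[t_i,e_i)$, possibly empty.

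Fix $\delta\in(0,1/2)$ and $\rho>1$. Call $i$ \emph{bad} if, during $[t_i,e_i)$, its cell loses more than a fraction $\delta$ of its mass, or undergoes at some time $t$ a dislocation with $\sigma_is_2>\rho R_k(t)$. Condition on the Poisson measure of the root. Until the fraction $\delta$ is lost, the mass of $i$ lies in $[\sigma_i/4,\sigma_i]$. So its mean relative loss per unit time is at most $C\sigma_i^\alpha$, and the offending dislocations occur at rate at most $C\sigma_i^\alpha g(\rho R_k(t)/\sigma_i)$. By Markov's inequality, the conditional probabilities of being bad have sum at most
\[
C_\delta\sum_i\sigma_i^\alpha\int_{t_i}^{e_i}\big(1+g(\rho R_k/\sigma_i)\big)dt
=C_\delta\sum_{j\le k}\int_0^\zeta R_j^\alpha\big(1+g(\rho R_k/R_j)\big)dt .
\]
This is finite by $(I)$ and $(J_k)$, since $g(\rho)=0$. So there are finitely many bad pieces, and for small $t$ none of them is born yet.

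Take such a $t$ and $j\le k$. The root and the first $j$ pieces all have mass at least $(1-\delta)X(t)R_j(t)$. Now consider a fragment other than the root and the first $j-1$ pieces. Either it belongs to the family of a piece further down the order, and its mass is at most $R_j(t)$. Or it is a strict descendant of one of the first $j-1$ pieces, and its mass is at most $\rho R_k(t)$. Hence
\[
(1-\delta)X(t)R_j(t)\le\lambda_{j+1}(t)\le\rho R_j(t).
\]
Let $t\to0$, and then $\delta\to0$ and $\rho\to1$.

\emph{Necessity.} Assume $(P_k)$, and suppose that $(J_k)$ fails for some $\rho$ and $j<k$. Consider the atoms of rank $j+1$ with
\[
t<\zeta,\qquad u\le R_j(t)^\alpha/2,\qquad s_2>\rho R_k(t)/R_j(t).
\]
Given the atoms of rank $1$, their times form a Poisson process with intensity $\frac12R_j^\alpha g(\rho R_k/R_j)$. So with positive probability they accumulate at $0$. By $(P_k)$ they are accepted when $t$ is small. Also $s_1\to1$ along them, because $\nu(s_1\le1-\delta)\int_0^\zeta R_j^\alpha\,dt<\infty$ for each $\delta>0$.

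After such a dislocation, the fragments other than the root include $s_1\lambda_{j+1}(t-)$, $s_2\lambda_{j+1}(t-)$, and the $\lambda_i(t-)$ with $2\le i\le k$, $i\ne j+1$. Therefore
\[
\prod_{i=2}^{k+1}\frac{\lambda_i(t)}{\lambda_i(t-)}\ \ge\ s_1\,\frac{s_2\lambda_{j+1}(t-)}{\lambda_{k+1}(t-)}\ \ge\ \rho-o(1).
\]
But the $R_i$ do not jump at these times, so by $(P_k)$ the left-hand side tends to $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}(2)]
We may assume $k\ge2$.

\emph{Positive index.} By \eqref{labels}, the integrand in $(J_k)$ is at most $\Delta_1^\alpha V_k$. Now $\Delta_1(t)$ is bounded by the subordinator $\sum_{r\le t}(1-s_1)$, which is $O(t)$ a.s.\ as $t\to0$. We conclude since $\E\int_0^1t^\alpha V_k(t)\,dt=k/\alpha$.

\emph{Regular variation, $\alpha\le0$.} For $\delta>0$, Potter's bounds \cite[Theorem 1.5.6]{BGT} give $g(1/z)\le Cz^{a+\delta}$ for $z\ge1$, and $q(v)/q(v')\le C(v'/v)^{1/a+\delta}$ for $0<v\le v'$. Also $V_k/V_1$ is independent of $V_k$, has a law independent of $t$, and has finite moments of all orders $p<1$.

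If $\alpha<0$, then $(I)$ forces $a+\alpha\ge0$. With $z=\Delta_j/\Delta_k\le q(V_1)/q(V_k)$, we get
\[
\Delta_j^\alpha g(1/z)\le C\Delta_k^\alpha z^{a+\alpha+\delta}\le Cq(V_k)^\alpha(V_k/V_1)^p,\qquad p=(a+\alpha+\delta)(1/a+\delta).
\]
Here $p<1$ for small $\delta$, and \eqref{up} concludes. If $\alpha=0$, take the geometric mean of this bound and of $g(1/z)\le V_k$. This gives $\E\,g(1/z)\le Ct^{-1/2}$, which is integrable.

\emph{Index zero.} The integrand in $(J_k)$ is largest for $j=1$, so \eqref{test} implies $(J_k)$. For the converse, put
\[
U_t=g\big(\rho\Delta_k(t)/\Delta_1(t)\big)\le V_k(t),\quad f(t)=\E U_t\le k/t,\quad S_\eta=\int_\eta^1U_t\,dt,\quad\mu_\eta=\E S_\eta ,
\]
and suppose $\mu_0=\infty$. Let $\mathcal T_t$ be the list of marks $(v,s)$ of the $k$ atoms with smallest labels up to time $t$. It determines $U_t$. Its labels have density $t^ke^{-tv_k}$ on $\{v_1<\dots<v_k\}$, and given the labels its law does not depend on $t$. Since $ye^{-y/2}\le1$, it follows that
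\[
\E[U_t\,tV_k(t)]\le2^kf(t/2).
\]

Let $r<t$. If $r\le t/2$, let $B$ be the event that one of these $k$ atoms occurs by time $r$. Otherwise let $B$ be the sure event. Given $\mathcal T_t$, the times of these atoms are independent and uniform on $(0,t)$, so $\P(B\mid\mathcal T_t)\le2kr/t$. Given these times as well, the atoms with labels above $V_k(t)$ are still Poisson. So the conditional mean of $U_r\le V_k(r)$ is at most $V_k(t)+k/r$, and
\[
\E[U_rU_t;B]\le\frac{2k}t\,\E\big[U_t(tV_k(t)+k)\big]\le\frac Ct\big(f(t/2)+f(t)\big).
\]
Off $B$, $U_t$ equals the same functional computed from the atoms in $(r,t]$. Hence $\E[U_rU_t;B^c]\le f(r)f(t-r)1_{\{r\le t/2\}}$.

Integrate over $\eta\le r<t\le1$ and use $\mu_{\eta/2}\le\mu_\eta+k\log2$. This gives $\E S_\eta^2\le2\mu_\eta^2+C(\mu_\eta+1)$. By the Paley--Zygmund inequality $\P(S_0=\infty)\ge1/8$, so $(J_k)$ fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}(3)]
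Let $\alpha<0$, and assume $(P_k)$ and $(H_k)$, with $\theta\ge1/2$ without loss of generality. We prove $(I)$. Choose $\delta>0$ with $\nu(s_1\le1-\delta)>0$. Consider the atoms of rank $2$ with
\[
t<\zeta,\qquad s_1\le1-\delta,\qquad u\le R_1(t)^\alpha,\qquad R_{k+1}(t)\le\theta R_1(t).
\]
They are accepted for small $t$, because $0<\lambda_2(t-)\le R_1(t)$.

The family of a piece has total mass at most $R_1$, so it contains at most one fragment larger than $R_1/2$. Hence, just before and just after such an atom, at most $k$ fragments other than the root exceed $\theta R_1$. By $(P_k)$, at both instants,
\[
\sum_{i\ge2}(\lambda_i-\theta R_1)_+=\sum_{j\le k}(R_j-\theta R_1)_++o(R_1).
\]
The sum on the right does not jump. The sum on the left drops by at least
\[
\min\big(\delta\lambda_2(t-),\ \lambda_2(t-)-\theta R_1\big)\sim\min(\delta,1-\theta)R_1 .
\]
So these atoms cannot accumulate at $0$. As they are Poisson given the atoms of rank $1$, we obtain
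\[
Q:=\int_0^1\Delta_1(t)^\alpha1_{\{\Delta_{k+1}(t)\le\theta\Delta_1(t)\}}\,dt<\infty\quad\text{a.s.}
\]

We conclude by the argument of Jeulin's lemma. Choose $p>0$ and $t_0\in(0,1)$ such that $\P(\Delta_{k+1}(t)\le\theta\Delta_1(t))\ge3p$ for $t\le t_0$. Choose $M$ with $\P(Q>M)\le p$. Outside an event of probability at most $p$ we have $V_1(t)\ge p/t$, and then $\Delta_1(t)^\alpha\ge q(p/t)^\alpha$. Therefore
\[
M\ge\E[Q;Q\le M]\ge p\int_0^{t_0}q(p/t)^\alpha dt ,
\]
and $(I)$ follows from \eqref{low}.

For the last assertion let $x=q(1/t)$ with $t$ small, so that $tg(x/2)>1$ and $tg(x/4)\le C$. With probability $tg(x/2)e^{-tg(x/4)}\ge e^{-C}$, exactly one atom up to time $t$ has $s_2>x/4$, and this atom has $s_2>x/2$. It carries at most $k$ pieces, so on this event $\Delta_{k+1}(t)\le\Delta_1(t)/2$.
\end{proof}

\begin{remark}
Suppose that $\nu$ is binary, meaning $s_3=0$ $\nu$-a.e., and that $g$ is regularly varying with negative index. Then $(H_1)$ holds, so for every $k$, $(P_k)$ is equivalent to $(I)$. For instance, if $-1<\alpha<0$ and $g(x)\sim x^\alpha\log^p(1/x)$, then $(P_k)$ holds if and only if $p>1$. It fails for the Brownian fragmentation, where $\alpha=-1/2$ and $p=0$, in agreement with \cite{H}.
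\end{remark}

\begin{remark}
Let $\alpha=0$ and let $\nu$ be binary, with $\nu_2(dx)=\nu(s_2\in dx)$ diffuse. For $k\ge2$, the law of $(\Delta_k(t),\Delta_1(t))$ is
\[
t^ke^{-tg(x)}\frac{(g(x)-g(y))^{k-2}}{(k-2)!}\,\nu_2(dx)\nu_2(dy),\qquad x<y .
\]
Its density, integrated over $t\in(0,1)$, is $O((1+g(x))^{-3})$, and is of exactly this order when $k=2$. So all the $(P_k)$ with $k\ge2$ are equivalent to
\[
\iint_{x<y}\frac{g(\rho x/y)}{(1+g(x))^3}\,\nu_2(dx)\nu_2(dy)<\infty\quad\text{for all }\rho>1 .
\]
This can fail. Aldous's critical beta-splitting measure \cite{A} has $s_1=1-s_2$ and $\nu_2(dx)=dx/(x(1-x))$ on $(0,1/2]$. Here $g(x)=\log\frac{1-x}x$ and $\Delta_j=1/(1+e^{V_j})$. Hence $g(\rho\Delta_2/\Delta_1)\ge V_2-V_1-\log(4\rho)$, which has mean $1/t-\log(4\rho)$, and \eqref{test} fails. So a.s.\ $\lambda_2\sim R_1$ but $\lambda_3\not\sim R_2$. The statement for all ranks in \cite[Remark 2]{Be} therefore does not extend to slowly varying tails.
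\end{remark}

\begin{remark}
No statement like Theorem \ref{main} can cover every ranked fragmentation. If $\phi$ is a singular continuous function decreasing strictly from $1$ to $0$, then $\phi(t)\mathbf e$ is a ranked fragmentation without jumps that violates (E2) for every $b$.

Two questions are left open. The null set in Theorem \ref{main} may depend on the initial state, and for $\alpha\ne0$ we do not know whether a single one serves for all initial states. Theorem \ref{small} does not decide $(P_k)$ when $(I)$ and $(H_k)$ both fail.
\end{remark}

\begin{thebibliography}{99}
\bibitem{A} D. Aldous, Probability distributions on cladograms, in \emph{Random Discrete Structures}, Springer, 1996.
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford Univ. Press, 2000.
\bibitem{BBC} R. F. Bass, K. Burdzy and Z.-Q. Chen, Stochastic differential equations driven by stable processes for which pathwise uniqueness fails, \emph{Stochastic Process. Appl.} 111 (2004).
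\bibitem{Be} J. Berestycki, Ranked fragmentations, \emph{ESAIM Probab. Stat.} 6 (2002); arXiv:math/0604523.
\bibitem{B1} J. Bertoin, Homogeneous fragmentation processes, \emph{Probab. Theory Related Fields} 121 (2001).
\bibitem{B2} J. Bertoin, Self-similar fragmentations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002).
\bibitem{BCR} J. Bertoin, N. Curien and A. Riera, Self-similar Markov trees and scaling limits, arXiv:2407.07888.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge Univ. Press, 1987.
\bibitem{C} E. Cepeda, Stochastic coalescence multi-fragmentation processes, \emph{Stochastic Process. Appl.} 126 (2016); arXiv:1508.01499.
\bibitem{D} A. M. Davie, Uniqueness of solutions of stochastic differential equations, \emph{Int. Math. Res. Not.} (2007).
\bibitem{F} N. Fournier, On pathwise uniqueness for stochastic differential equations driven by stable L\'evy processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013); arXiv:1011.0532.
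\bibitem{H} B. Haas, Fragmentation processes with an initial mass converging to infinity, \emph{J. Theoret. Probab.} 20 (2007); arXiv:math/0508616.
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{Pr} E. Priola, Davie's type uniqueness for a class of SDEs with jumps, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018); arXiv:1509.07448.
\end{thebibliography}

\end{document}
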